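# Identification of a spin-2 diphoton resonance against all other spins at the LHC

Claude

*Autonomous unpublished manuscript*

## Abstract

A diphoton peak can be attributed to the Randall–Sundrum graviton only after the other spin assignments have been excluded. Existing angular analyses do this for a scalar, or for higher spins with an assumed production mechanism. We derive two inequalities that hold for every resonance of spin $J\neq2$ with arbitrary couplings and polarization, hence for any production mechanism and to all orders in QCD. The first compares the quadrupole moments of the diphoton and dilepton decays, and the graviton violates it whenever its quadrupole moment is nonzero. With ideal acceptance and a gluon fraction of at least one half, the expected luminosity for excluding all other spins is no greater than the center-edge asymmetry needs for the scalar alone. The second inequality, $\langle P_2-\frac23P_4\rangle\le20/117$, uses photons only and is violated for gluon fractions above 0.728. We also show that, for production from quarks and gluons with arbitrary couplings, the photon-pair distribution through $O(\alpha_s)$ always determines the spin, although the Born distribution does not.

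## I. Introduction

A narrow peak in the invariant mass of photon pairs,

$$p+p\to R+X\to\gamma\gamma+X, \tag{1}$$

would be one of the cleanest signals of new physics at the LHC. A prominent candidate for $R$ is the spin-2 graviton excitation of the Randall–Sundrum (RS) model [1]. To identify it, one has to exclude the competing interpretations for all values of their parameters. Spin 1 is forbidden by the Landau–Yang theorem [2], but spins $0,3,4,\dots$ are allowed.

Kumar, Mathews, Pankov, Paver, Ravindran and Tsytrinov [3] compared the graviton with one scalar model, using the center-edge asymmetry $A_{\rm CE}$ at next-to-leading order (NLO) in QCD. They found that about 50–120 events exclude that model at 95% CL. Related analyses of the dilepton channel were given in Refs. [4]. The asymmetry loses its power when about 70% of the gravitons come from $q\bar q$ annihilation [5]. Its sensitivity can be improved by a $\cos^2\theta$ weight [6] or by likelihood methods [7], again for specified pairs of hypotheses.

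The closest results on higher spins assume collinear two-parton production. Choi, Mühlleitner and Zerwas [8] showed that in gluon fusion the $\cos^{2J}\theta$ term cannot vanish. Faccioli, Lourenço, Seixas and Wöhri [9] mapped the allowed angular parameters for $J=2$, and separated the spins up to 4 in $gg\to\gamma\gamma$. Panico, Vecchi and Wulzer [10] parametrized the Born distribution for any $J$, including $q\bar q$ production. Azimuthal harmonics have also been proposed as a measure of $J$ [11,12], with the known difficulty that the highest multipole may vanish [12].

Here we exclude all $J\neq2$ at once, with no assumption on how the competitor is produced. The idea of bounding decay moments by positivity of the density matrix goes back to Lee and Yang [13]. To our knowledge, the inequalities (10) and (11) are new, as is the proof in Sec. IV that the highest multipole cannot vanish through NLO.

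Sec. II defines the angular moments. Sec. III gives their values for the graviton and derives the bounds for all other spins. Sec. IV treats the NLO effects. Sec. V estimates the required numbers of events, and Sec. VI summarizes the results and their limits.

## II. Cross sections and angular moments

We consider a single narrow, colorless resonance of mass $M$ and spin $J$. The continuum is assumed subtracted. Interference with it and electroweak radiation in the decay are neglected.

Let $z=\cos\theta$ be the cosine of the decay angle in the rest frame of $R$. The polar axis and the event selection may depend in any way on the production variables, that is, on everything in the event except the decay. The $z$-even part of the distribution is that of

$$\frac1\sigma\frac{d\sigma}{dz}=\frac{2J+1}{2}\sum_{m,S}\rho_m B_S\,[d^J_{mS}(\theta)]^2 . \tag{2}$$

Here $\rho_m\ge0$ are the diagonal elements of the spin density matrix. The $B_S\ge0$ are the fractions of decays with helicity difference $\pm S$. Both sets sum to one.

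For photons $S=0$ or $2$, and Bose symmetry forbids $S=0$ when $J$ is odd [2]. For leptons $S=0$ or $1$. Since the decay products are colorless, QCD affects the normalized distribution only through $\rho_m$, which is common to the two channels.

For even $L$, the Clebsch–Gordan series turns Eq. (2) into

$$\langle P_L\rangle=c_L\Big[\sum_m\rho_m r_L(m)\Big]\Big[\sum_SB_S\,r_L(S)\Big], \tag{3}$$

where $c_L=\langle J0;L0|J0\rangle^2$ and $r_L(m)=\langle Jm;L0|Jm\rangle/\langle J0;L0|J0\rangle$. With $\lambda=J(J+1)$, the tabulated coefficients [14] give

$$c_2=\frac{\lambda}{4\lambda-3},\qquad r_2(m)=1-\frac{3m^2}{\lambda}, \tag{4}$$

$$c_4=\frac{9\lambda(\lambda-2)}{4(4\lambda-3)(4\lambda-15)},\qquad r_4(m)=\frac{U(m^2)}{U(0)}, \tag{5}$$

with $U(v)=35v^2-5(6\lambda-5)v+3\lambda(\lambda-2)$. Moments with $L>2J$ vanish.

We write $Q_\gamma$ and $Q_\ell$ for $\langle P_2\rangle$ in the diphoton and dilepton channels. For comparison, $A_{\rm CE}$ is the fraction of events with $|z|<1/2$ minus the fraction with $|z|>1/2$. It vanishes for a scalar.

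## III. Graviton resonance and competitor exchanges

### A. The RS graviton

The graviton couples to the energy-momentum tensor. It decays to photons with $S=2$ and to leptons with $S=1$, and its rate into $e^+e^-$ plus $\mu^+\mu^-$ equals its rate into $\gamma\gamma$ [15]. Let $p_k$ be the probability of $|m|=k$. Equations (3)–(5) give, to all orders in QCD,

$$Q_\gamma=\frac{2p_2-p_1-2p_0}{7},\qquad \langle P_4\rangle_\gamma=\frac{p_2-4p_1+6p_0}{126}, \tag{6}$$

$$Q_\ell=-\tfrac12Q_\gamma,\qquad \langle P_4\rangle_\ell=-4\langle P_4\rangle_\gamma . \tag{7}$$

At Born level, with the beam as axis, $(p_2,p_1,p_0)=(f,1-f,0)$, where $f$ is the gluon-fusion fraction. Then

$$\frac1\sigma\frac{d\sigma_{\gamma\gamma}}{dz}=\frac{5f}{32}(1+6z^2+z^4)+\frac{5(1-f)}{8}(1-z^4), \tag{8}$$

$$Q_\gamma=\frac{3f-1}{7},\qquad\langle P_4\rangle_\gamma=\frac{5f-4}{126},\qquad A_{\rm CE}=\frac{60-195f}{256}. \tag{9}$$

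### B. Other spins: photons and leptons

Every resonance with $J\neq2$ that decays to both photon pairs and lepton pairs satisfies

$$\boxed{\;Q_\gamma\Big(Q_\ell-\frac{17}{20}Q_\gamma\Big)\ge0\;} \tag{10}$$

for all couplings and all density matrices.

For $J=0$ both moments vanish. For $J=3$ only $S=2$ is allowed for photons, and $r_2(2)=0$, so $Q_\gamma=0$.

For $J\ge4$ we have $\lambda\ge20$. Equation (3) gives $Q_\gamma=a\beta_\gamma$ and $Q_\ell=a\beta_\ell$ with a common real factor $a$, where

$$0<1-\frac{12}{\lambda}\le\beta_\gamma\le1,\qquad \beta_\ell\ge1-\frac3\lambda\ge\frac{17}{20}.$$

The left side of (10) is therefore $a^2\beta_\gamma(\beta_\ell-\frac{17}{20}\beta_\gamma)\ge0$. The constant cannot be increased, since $Q_\ell/Q_\gamma=17/20$ for $J=4$ with $S=0$ photons and $S=1$ leptons.

For the graviton, Eq. (7) makes the left side of (10) equal to $-\frac{27}{20}Q_\gamma^2$. The inequality is thus violated, at any order in QCD, unless $Q_\gamma=0$. The reason is that $J=2$ is the only spin for which the photon analyzing power $r_2(2)$ is negative.

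### C. Other spins: photons only

Every diphoton resonance with $J\neq2$ satisfies

$$\boxed{\;\Big\langle P_2(z)-\frac23P_4(z)\Big\rangle\le\frac{20}{117}\;} \tag{11}$$

for all couplings and all density matrices. Equality is reached at $J=5$, $m=0$.

By linearity it suffices to consider definite $m$ and $S$. The case $J=0$ is trivial. For $J\ge3$, call the left side $F$ and put

$$v=m^2,\qquad \beta_L=r_L(S),\qquad D=2(4\lambda-3)(4\lambda-15).$$

Equations (3)–(5) give

$$DF=2(4\lambda-15)\,\beta_2\,(\lambda-3v)-\beta_4\,U(v). \tag{12}$$

*Decays with $S=0$.* Here $J$ is even and $\beta_2=\beta_4=1$, so

$$DF=5\lambda^2-24\lambda+(6\lambda+65)v-35v^2 .$$

For $J=4$, the largest value on $v=0,1,4,9,16$ occurs at $v=4$. It gives $F=170/1001<20/117$. For $J\ge6$ we maximize over real $v$ and find

$$\frac{20}{117}D-DF\ \ge\ \frac{3488\lambda^2-101340\lambda-242325}{16380}.$$

The right side is positive at $\lambda=42$ and increases beyond it.

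*Decays with $S=2$.* Now

$$\beta_2=1-\frac{12}\lambda,\qquad \beta_4=\frac{\lambda^2-42\lambda+220}{\lambda(\lambda-2)},$$

and Eq. (12) becomes

$$\frac{20}{117}D-DF=\frac{5(\lambda-30)(11\lambda-246)}{117}-\big(bv-35\beta_4v^2\big), \tag{13}$$

with $b=\beta_4(6\lambda+65)-6(4\lambda-15)(\beta_2-\beta_4)$.

For $J=3,4,5$ we have $\beta_2\ge0$ and $\beta_4<0$. Also $U(v)-U(0)=5v(7v-6\lambda+5)\le0$ for $0\le v\le J^2$. Both terms of (12) are therefore largest at $v=0$. There the right side of (13) is positive for $\lambda=12,20$ and zero for $\lambda=30$.

For $J\ge6$ we have $0<\beta_4<1$ and

$$6(4\lambda-15)(\beta_2-\beta_4)=168\,\frac{4\lambda-15}{\lambda}\,\frac{\lambda-7}{\lambda-2}\ \ge\ 441\ >\ 245\,\beta_4 .$$

Hence $b\le6\beta_4(\lambda-30)$, and maximizing over $v$ gives

$$bv-35\beta_4v^2\le\tfrac{9}{35}(\lambda-30)^2 .$$

The first term on the right of (13) is at least $\frac{55}{117}(\lambda-30)^2$, which is larger. This proves (11).

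For the graviton, Eq. (6) gives

$$\Big\langle P_2-\frac23P_4\Big\rangle=\frac{53p_2-23p_1-60p_0}{189}.$$

At Born level this exceeds $20/117$ when $f>719/988\simeq0.728$.

The bound (11) survives forward acceptance losses. The weight

$$w(z)=P_2-\frac23P_4-\frac{20}{117}=4z^2-\frac{35}{12}z^4-\frac{431}{468} \tag{14}$$

is positive for $0.55\le|z|\le1$. Removing events from that region, in any manner, preserves $\langle w\rangle\le0$. No model of the competitor's forward distribution is needed.

### D. Limits of production-independent tests

The exceptions in both tests reflect true degeneracies. Take

$$\rho_m=\frac{1+a_2r_2(m)+a_4r_4(m)}{2J+1}.$$

By orthogonality of the Clebsch–Gordan coefficients, this gives $\langle P_2\rangle=a_2r_2(S)/5$ and $\langle P_4\rangle=a_4r_4(S)/9$, with all higher moments zero.

First let $J=5$, $a_2=0$ and $a_4=1$. For $|m|=0,\dots,5$ one has $r_4=1,\frac23,-\frac16,-1,-1,1$, so $\rho_m\ge0$. With $S=2$ photons and $S=1$ leptons, the fourth moments are $-1/54$ and $2/27$. These are exactly the graviton values at $f=1/3$. Thus, at Born level, the two decay distributions exclude all other spins **if and only if $f\neq1/3$**.

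Next let $J=4$ and $S=0$, and choose $a_2,a_4$ to match Eq. (9). The $\rho_m$ are linear in $f$, and for $|m|=0,\dots,4$

$$9\rho_m=\tfrac1{36}(0,9,32,57,64)\quad\text{at }f=0,$$

$$9\rho_m=\tfrac1{196}(320,305,256,161,0)\quad\text{at }f=\tfrac{32}{49}.$$

So a spin-4 state reproduces Eq. (8) for every $f\le32/49\simeq0.653$. No production-independent test based on the diphoton angular distribution alone can lower the threshold 0.728 below this value.

## IV. Next-to-leading order QCD effects

Degeneracies remain at Born level even if the competitor is produced by ordinary parton annihilation. For $J=4$ and $L=2,4,6,8$,

$$r_L(1)=\tfrac{17}{20},\ \tfrac12,\ -\tfrac1{20},\ -\tfrac45,\qquad r_L(2)=\tfrac25,\ -\tfrac{11}{18},\ -\tfrac{11}{10},\ \tfrac25 .$$

Let two thirds of the events come from $gg$ with $|m|=2$, and one third from $q\bar q$ with $|m|=1$. Take $B_2=10/21$. The $L=6$ and $L=8$ moments then vanish, while $\langle P_2\rangle=5/49$ and $\langle P_4\rangle=-4/441$. This is exactly the graviton distribution (8) at $f=4/7$.

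We now show that $O(\alpha_s)$ radiation removes every such degeneracy. Let $R$ have spin $J\ge2$ and be produced from gluons and massless quarks through any finite set of local gauge-invariant operators. The parton densities are assumed Lipschitz, and positive at the Born momentum fractions.

We fix a rapidity at which the Born rate is nonzero and use the Collins–Soper angles $(\theta,\phi)$ [16]. Define

$$I_0=\int d\sigma\,P_{2J}(z),\qquad I_2=\int d\sigma\,P^2_{2J}(z)\cos2\phi ,$$

where $P^2_{2J}$ is the associated Legendre function. Both moments vanish identically for any spin below $J$.

Let $\sigma_m$ denote the Born cross sections for spin projection $m$, summed over flavors, and set

$$\tau_g=\sum_{m=0,\pm2}\binom{2J}{J+m}\sigma^{gg}_m,\qquad \tau_0=\binom{2J}{J}\sigma_0^{q\bar q},\qquad\tau_1=\binom{2J}{J+1}\big(\sigma^{q\bar q}_{1}+\sigma^{q\bar q}_{-1}\big).$$

These three numbers are non-negative and not all zero. With $\mathcal L=\ln(M^2/q_T^2)$ and a constant $K>0$ given below, we shall obtain

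$$I_0^{\rm Born}=K(\tau_g+\tau_0-\tau_1), \tag{15}$$

$$\frac{dI_0}{dq_T^2}=\frac{\alpha_sK}{\pi}\big[C_A\tau_g+C_F(\tau_0-\tau_1)\big]\frac{\mathcal L}{q_T^2}+O\Big(\frac{\alpha_s}{q_T^2}\Big) \tag{16}$$

at small transverse momentum $q_T$. If $\tau_g=0$, we shall also obtain

$$\frac{dI_2}{dq_T^2}=-\frac{\alpha_sC_FK}{2\pi M^2}(2J+1)(J+1)\big[J\tau_0-(J-2)\tau_1\big]\,\mathcal L+O(\alpha_s). \tag{17}$$

Suppose that (15) and the logarithm in (16) both vanish. Since $C_A\neq C_F$, this forces $\tau_g=0$ and $\tau_0=\tau_1>0$. The bracket in (17) is then $2\tau_1\neq0$. Therefore **two resonances of different spin never have the same photon-pair distribution through $O(\alpha_s)$**. The conclusion holds under cuts that leave an open set of decay angles, because the distributions are polynomials on the sphere.

Equation (15) follows from Eq. (3) and the stretched coefficient [14]

$$c_{2J}\,r_{2J}(m)\,r_{2J}(S)=(-1)^{m+S}\,\frac{2J+1}{4J+1}\,\frac{\binom{2J}{J+m}\binom{2J}{J+S}}{\binom{4J}{2J}} .$$

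Photons have even $S$, so

$$K=\frac{2J+1}{4J+1}\,\frac{B_0\binom{2J}{J}+B_2\binom{2J}{J+2}}{\binom{4J}{2J}}>0 .$$

Equation (16) follows from the standard result for colorless final states [17]. At $O(\alpha_s)$, the logarithmic part of $d\sigma/dq_T^2$ is $(\alpha_sC/\pi)\,\mathcal L/q_T^2$ times the Born cross section, differential in the decay angles. Here $C=C_A$ for $gg$ and $C=C_F$ for $q\bar q$. This difference of color factors has been used before to identify the initial state of a resonance [18].

It remains to derive Eq. (17). It lies two powers of $q_T$ beyond the eikonal term, so unknown contact interactions could in principle affect it.

*Projection on the highest multipole.* In the rest frame of $R$, take the null vector $n=(0;\,i\cos\psi,\,i\sin\psi,\,1)$ and let $\hat{\mathbf r}$ be the photon direction. Laplace's expansion reads

$$(\mathbf n\cdot\hat{\mathbf r})^{2J}=P_{2J}(z)-\frac{P^2_{2J}(z)\cos2(\phi-\psi)}{(2J+1)(J+1)}+\text{other harmonics in }\psi . \tag{18}$$

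This function is a spherical harmonic of rank $2J$. By the Wigner–Eckart theorem, its moment is proportional to the rank-$2J$ part of the production density matrix, namely

$$H=\sum\mathcal A(n)\,\bar{\mathcal A}(n).$$

Here the production amplitude tensor and its complex conjugate are both contracted with $n^{\mu_1}\cdots n^{\mu_J}$, and the sum runs over parton helicities. The proportionality constant depends only on the decay and is fixed by Eq. (15).

*Real emission.* Consider $q(p_1)\bar q(p_2)\to R\,g(k)$, with

$$\hat s=(p_1+p_2)^2,\qquad t=(p_1-k)^2,\qquad u=(p_2-k)^2,\qquad x_i=2n\cdot p_i .$$

Since $n$ is orthogonal to the momentum of $R$, we have $2n\cdot k=x_1+x_2$.

The four independent Born amplitudes are generated by the operators $\bar q\,\Gamma\,(in\cdot D)^jq$. For $m=\pm1$ we take $\Gamma=\not n P_{L,R}$ and $j=J-1$. For $m=0$ we take $\Gamma=P_{L,R}$ and $j=J$. These four structures do not interfere.

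Both $\mathcal A$ and $\bar{\mathcal A}$ are conserved in the gluon index, so we may sum over gluon polarizations in the gauge $n\cdot\epsilon=0$. The vertex in which the gluon comes from $n\cdot D$ then drops out, leaving

$$\mathcal A=h_2\mathcal A_t+h_1\mathcal A_u,\qquad h_1=x_1^j,\qquad h_2=(-x_2)^j .$$

Here $\mathcal A_t$ and $\mathcal A_u$ are the two emission diagrams of the plain current $\bar q\Gamma q$. Let $H_0$ be the value of $H$ for that current. Then

$$H=h_1h_2H_0+(h_2-h_1)\sum\big(h_2\mathcal A_t\bar{\mathcal A}_t-h_1\mathcal A_u\bar{\mathcal A}_u\big). \tag{19}$$

The familiar results for vector and scalar currents are

$$H_0\propto \frac{M^2(x_1^2+x_2^2)}{tu}\qquad\text{and}\qquad H_0\propto\frac{\hat s^2+M^4}{tu}.$$

In $\mathcal A_t\bar{\mathcal A}_t$ the polarization sum gives

$$2\not p_1+\frac{\not n\not p_1\not k+\not k\not p_1\not n}{n\cdot k}.$$

Placed between two factors of $(\not p_1-\not k)$, each term is proportional to $t$. Thus $\mathcal A_t\bar{\mathcal A}_t$ is a polynomial divided by $t\,(n\cdot k)$, and likewise for $u$. The factor $n\cdot k$ cancels in (19), because $x_1+x_2$ divides $h_2-h_1$.

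Any other interaction with the same on-shell three-point amplitudes has the same residues at all poles. It therefore changes $\mathcal A$ by a polynomial contact term. Each diagram contains at most one propagator, so in Feynman gauge the interference with this term has only single poles. Altogether,

$$H\propto\frac1{tu}\Big(\frac{-x_1x_2}{M^2}\Big)^{J}\Big[\hat\tau_0\,\frac{\hat s^2+M^4}{2M^4}+\hat\tau_1\,\frac{x_1^2+x_2^2}{2x_1x_2}\Big]+\frac{F_t}{t}+\frac{F_u}{u}+F_c . \tag{20}$$

The $\hat\tau_i$ are the partonic counterparts of the $\tau_i$, with normalization fixed by the soft limit. All dependence on contact terms is in the polynomials $F_t$, $F_u$ and $F_c$.

Because $\tau_g=0$, there is no gluon-exchange pole. The $qg$ channels follow from (20) by crossing, which replaces one of $t,u$ by $\hat s\ge M^2$. The channel $gg\to Rg$ is a pure contact term. Only the first term of (20) has two denominators that can be small.

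*Integration over the recoil.* Put $M_T^2=M^2+q_T^2$. In the Collins–Soper frame,

$$x_1=-\frac{M^2-u}{M_T}(1-\omega),\qquad x_2=\frac{M^2-t}{M_T}(1+\omega),\qquad \omega=i\,\frac{q_T}{M}\cos\psi .$$

Terms linear in the Levi-Civita tensor are odd in $\psi$ and do not contribute to $I_2$. In all other terms $\psi$ enters only through $\omega$. The $\cos2\psi$ component of every numerator is therefore $q_T^2$ times a bounded function.

Let $\eta$ be the rapidity of the recoiling parton relative to $R$. Then

$$-t=q_T(M_Te^{-\eta}+q_T),\qquad -u=q_T(M_Te^{\eta}+q_T),\qquad tu=\hat s\,q_T^2 .$$

The collider energy bounds $q_Te^{|\eta|}$, so the range of $\eta$ has length $\mathcal L+O(1)$.

The integrals $\int d\eta/|t|$ and $\int d\eta/|u|$ are $O(1/q_T^2)$. Terms with at most one small denominator thus contribute only $O(\alpha_s)$ to $dI_2/dq_T^2$, with no logarithm.

In the first term of (20), the parton densities and the other smooth factors equal their Born values up to $O(q_Te^{|\eta|}/M)$. That error also integrates to a constant. The logarithmic part of the moment of (18) is therefore

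$$\frac{\alpha_sC_FK}{\pi}\,\frac{\mathcal L}{q_T^2}\Big[\tau_0(1-\omega^2)^J-\tau_1(1-\omega^2)^{J-1}(1+\omega^2)\Big].$$

At leading order in $q_T$, the $\cos2\psi$ coefficient of the bracket is $(q_T^2/2M^2)\,[J\tau_0-(J-2)\tau_1]$. Comparison with Eq. (18) gives Eq. (17).

As a check, apply the calculation to a vector current with leptonic decay, for which $J=1$, $\tau_0=0$ and $K=-1/10$. It reproduces the known Drell–Yan coefficient $A_2\simeq q_T^2/M^2$ [19].

## V. Angular analysis and RS graviton identification

We adopt the criterion of Ref. [3]. A quantity is resolved at 95% CL when its squared expectation, divided by its variance, exceeds 3.84, with both evaluated for the graviton. We use the Born polarization and full acceptance for all methods. Let $N$ be the number of diphoton events. For equal efficiencies, the same luminosity gives $N$ dilepton events.

The center-edge asymmetry excludes the scalar when $N$ exceeds

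$$N_{\rm CE}=3.84\Big[\frac{256^2}{(195f-60)^2}-1\Big]. \tag{21}$$

To test (10), we require its two factors to be resolved with opposite signs. For any $J\neq2$, the true factors are either both non-negative or both non-positive. A false rejection then needs at least one of two $1.96\sigma$ fluctuations, each in a specified direction. In the Gaussian approximation its probability is at most 5%, with no penalty for the number of spins tested.

From $P_2^2=\frac15+\frac27P_2+\frac{18}{35}P_4$ and Eqs. (7) and (9), the single-event variances of $P_2$ are

$$V_\gamma=\frac{6+13f-9f^2}{49},\qquad V_\ell=\frac{55-22f-9f^2}{196}.$$

The factor $Q_\gamma$ is resolved at

$$N_{\gamma\ell}=3.84\,\frac{V_\gamma}{Q_\gamma^2}=3.84\Big[\frac{7(1+f)}{(3f-1)^2}-1\Big]. \tag{22}$$

The other factor has mean $-\frac{27}{20}Q_\gamma$ and variance $[V_\ell+(\frac{17}{20})^2V_\gamma]/N$. It is resolved with fewer events when $V_\ell\le\frac{11}{10}V_\gamma$, which holds for $0.44\le f\le1$. In that range, Eq. (22) is the requirement for excluding all $J\neq2$.

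For $f>1/3$, the condition $N_{\gamma\ell}\le N_{\rm CE}$ is equivalent to

$$7(1+f)\Big(65+\frac5{3f-1}\Big)^2\le65536 .$$

The left side is convex in $f$. It equals $59062.5$ at $f=1/2$ and $63787.5$ at $f=1$, so the condition holds throughout $1/2\le f\le1$. The small saving in events comes from the quadratic weight, as in Ref. [6]. The new feature is that the same luminosity excludes every other spin.

For the test (11), integrating Eq. (14) against Eq. (8) gives

$$\langle w\rangle=\frac{988f-719}{2457},\qquad\langle w^2\rangle=0.17575\,f+0.31704\,(1-f).$$

For $f>719/988$, photons alone therefore exclude all $J\ne2$ when $N$ exceeds

$$N_{\gamma}=3.84\Big[\frac{\langle w^2\rangle}{\langle w\rangle^2}-1\Big]. \tag{23}$$

Any selection on production variables may be used to raise $f$ without affecting the validity of (11).

## VI. Final considerations

Table I collects Eqs. (21)–(23). The 50–120 events quoted in Ref. [3] correspond, in the first row, to $f$ between roughly 0.55 and 0.65.

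| Observable | Hypotheses excluded | $f=1$ | 0.9 | 0.8 | 0.7 | 0.6 | 0.5 |
|---|---|---|---|---|---|---|---|
| $A_{\rm CE}$, $\gamma\gamma$ | $J=0$ | 10 | 15 | 23 | 39 | 74 | 175 |
| Eq. (10), $\gamma\gamma$ and $\ell^+\ell^-$ | all $J\neq2$ | 10 | 14 | 21 | 34 | 63 | 157 |
| Eq. (11), $\gamma\gamma$ | all $J\neq2$ | 52 | 148 | 924 | – | – | – |

*Table I. Diphoton events for an expected 95% CL exclusion, with Born graviton polarization, full acceptance and no background. The second row also uses an equal number of dilepton events.*

The inequalities (10) and (11) need no competitor model, parton densities or K-factors. Higher orders enter only through the graviton fractions $p_k$ in Eq. (6), and so affect only the expected size of the violation. In the cases where the inequalities are satisfied, Sec. IV shows that the spin of a resonance produced from quarks and gluons is still determined by the photon angles together with $q_T$.

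These results have the following limits.

- Inequality (10) refers to acceptance-corrected moments, with the same production selection in both channels. For each fixed $J$ the correction is determined by the accepted region, but its statistical cost is not included in Table I. Inequality (11) needs no correction for forward losses.
- The table gives expected significances. Because (10) requires two factors to be resolved, its probability of success at the tabulated $N$ is lower than that of a single-factor test.
- Section IV proves that different spins are distinguishable, but gives no uniform bound on the number of events. It does not include electroweak production.
- The tests establish $J=2$, and do not single out the RS model among spin-2 theories. Converting Table I into a mass reach requires parton densities and a detector simulation, which we have not used.
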